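\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsopn}

\title{A short proof of the filtered Poincar\'e lemma in higher level \\ (with a basis for the de Rham complex)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Id}{\mathop{\rm Id}\nolimits}
\newcommand{\Fil}{\mathop{\rm Fil}\nolimits}
\newcommand{\Tot}{\mathop{\rm Tot}\nolimits}
\newcommand{\cris}{\mathop{\rm cris}\nolimits}
\newcommand{\mbin}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\def \Z {\mathbf Z}
\def \N {\mathbf N}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Le Stum and Quir\'os states that the de Rham complex of level $m$ computes the cohomology of a transversal $m$-crystal on a smooth scheme, together with its filtration.
We give a direct proof.
The de Rham complex is a quotient of the normalized \v Cech-Alexander complex, and a triangular change of basis shows that the kernel is locally contractible.
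Neither linearization nor integration of differential forms is used, and the crystal need not be flat.
The same basis shows that the terms of the de Rham complex are locally free, which fills a gap pointed out by Miyatani.
\end{abstract}

\tableofcontents

%
%
\section*{Introduction}

Berthelot's partial divided powers \cite{Berthelot96} give rise to a crystalline cohomology of level $m$ for each $m \in \N$.
When $m > 0$, the usual de Rham complex computes it only up to torsion.
To keep the torsion, B. Le Stum and A. Quir\'os, following a suggestion of Berthelot, introduced in \cite{LSQ01} the de Rham complex of level $m$, also known as the jet complex.
They then took filtrations into account.
Their filtered Poincar\'e lemma (\cite{LSQ04}, theorem 3.9) asserts that, for a transversal $m$-crystal $E$ on a smooth scheme $X/S$, there is a canonical isomorphism
$$
Ru_{X*}E \simeq E_X \otimes \Omega^\bullet_{X/Sm}
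$$
in the filtered derived category.
The purpose of this note is to give a simpler proof of that theorem.

\bigskip

The known proof has two stages.
The first is the construction, in section 2 of \cite{LSQ01}, of an explicit homotopy on the linearized de Rham complex, whose terms are given by generators and relations.
This computation is delicate: K. Li, who recently established its $q$-analog \cite{Li26}, had to supply cases that were not fully treated in the original.
The second stage, in section 3 of \cite{LSQ04}, follows the filtrations through the linearization functor, the tensor product with $E$ and the projection to the Zariski topos.
Moreover, K. Miyatani found that the proof of the local freeness of $\Omega^r_{X/Sm}$ in \cite{LSQ01} breaks down for $r \geq 3$, and that the argument given there for the Poincar\'e lemma with coefficients therefore covers only flat crystals (\cite{Miyatani15}, 0.2).
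Local freeness is listed as open in \cite{Miyatani14}, and we know of no later proof.

Our argument dispenses with both stages.
The normalized \v Cech-Alexander complex computes $Ru_{X*}E$ for formal reasons, and it maps onto the de Rham complex.
In local coordinates, we show that the kernel is $E_X \otimes (U \oplus dU)$, where $U$ is a left ideal spanned by monomials in a free algebra.
The contraction is then $du \mapsto u$.
It is defined on a basis, so there are no relations to check, and it is the same for all coefficients and all steps of the filtration.

\bigskip

Section 1 explains how to split a multi-index in two by means of its expansion in base $p$.
In section 2, we use this splitting to find the basis and the contraction.
These two sections are elementary and involve no geometry.
The theorem is proved in section 3, where the only input besides general homological algebra is Berthelot's description of $m$-PD-envelopes.
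Section 4 draws two further consequences of section 2, namely local freeness and the formal filtered Poincar\'e lemma.
We do not return to the applications of the theorem to embedded schemes and to algebraic groups, for which the reader should see \cite{LSQ04}.

\bigskip

The method of section 2 goes back to S. Priddy's proof that an algebra with a Poincar\'e-Birkhoff-Witt basis is Koszul \cite{Priddy70}.
Our pairing of words is of the kind used by K. Brown \cite{Brown92}, E. Sk\"oldberg \cite{Skoldberg06}, and M. J\"ollenbeck and V. Welker \cite{JW05} to collapse the bar complex onto Anick's resolution.
Cutting an ordered monomial into blocks of equal degree is familiar from the study of Veronese rings \cite{ERT94}.
Splittings of multi-indices already appear in \cite{LSQ01}, 1.4, where they give a basis in degree $2$; what we add is a choice of splitting that works in all degrees at once.
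Finally, the \v Cech-Alexander method is due to Grothendieck and Berthelot \cite{Berthelot74}, and it was used in level $0$ by B. Bhatt and A. J. de Jong \cite{BdJ11} to avoid linearization.

%
%
\section*{Conventions}

We fix a prime $p$ and $m \in \N$, and we put $q := p^m$.
For $K = (k_1, \ldots, k_n) \in \N^n$, the \emph{weight} of $K$ is $|K| := \sum k_i$.
The inequality $J \leq K$ is meant componentwise, and $J < K$ means that moreover $J \neq K$.

As in \cite{LSQ04}, filtrations are decreasing and satisfy $\Fil^0M = M$.
A tensor product is filtered by the images of the $\bigoplus_{a+b=k} \Fil^a \otimes \Fil^b$.
The filtered derived category is obtained by inverting the \emph{true filtered quasi-isomorphisms}, that is, the filtered morphisms that induce a quasi-isomorphism on every $\Fil^k$ (see \cite{Ogus94}, 4.4).

%
%
\section{Generalities about multi-indices}

In this section and the next, $n$ is fixed and $e_1, \ldots, e_n$ is the standard basis of $\N^n$.

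\subsection{Notations} The binomial coefficients of level $m$ are defined, for $J \leq K$, by
$$
\mbin KJ := \frac{\lambda(K)}{\lambda(J)\lambda(K-J)}, \qquad \lambda(K) := \prod_{i=1}^n \frac{k_i!}{\lfloor k_i/q \rfloor!}.
$$
They belong to $\Z_{(p)}$, because Legendre's formula gives
\begin{equation} \label{legendre}
v_p(\lambda(K)) = \sum_{i=1}^n \sum_{s=1}^m \lfloor k_i/p^s \rfloor.
\end{equation}

\subsection{Definition} A \emph{coin} is a multi-index $p^je_i$ with $0 \leq j \leq m$.
It is \emph{light} if $j < m$.
We fix a total order on the coins in which heavier coins are larger.
A \emph{string} is a finite sequence of coins.
It is \emph{standard} if it contains no \emph{forbidden block}, meaning a coin followed by a larger one, or $p$ consecutive copies of a light coin.

\bigskip

Every $K \in \N^n$ is the sum of a unique standard string $c(K)$.
In this string, the multiplicity of a light coin $p^je_i$ is the digit of $p^j$ in $k_i$, and the multiplicity of $qe_i$ is $\lfloor k_i/q \rfloor$.
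We order strings lexicographically, a proper prefix of a string being smaller than that string, and we write $J \prec K$ when $c(J) < c(K)$.
This is a total order on $\N^n$.

\subsection{Definition} A \emph{letter} is a nonzero multi-index $K$.
It is \emph{long} if $|K| > q$ and \emph{short} otherwise.
Its \emph{head} $\bar K$ is the sum of the longest prefix of $c(K)$ of weight at most $q$.
A pair of letters $(I,J)$ is \emph{tight} if $\overline{I+J} = J$.

\bigskip

A short letter is its own head.
If $K$ is long, then $|\bar K| = q$.
Indeed, let $a$ be the weight of the coin that follows $c(\bar K)$ in $c(K)$.
Then $a$ divides $q$ and the weights of all the earlier coins, so it divides $q - |\bar K|$, while $0 \leq q - |\bar K| < a$.
It follows that $(I,J)$ is tight if and only if $|J| = q$ and the concatenation $c(J)c(I)$ is standard.

\subsection{Lemma} \label{coins} {\itshape Let $I$, $J$, $K$ be letters.
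\begin{enumerate}
\item If $K$ is long, then $\mbin{K}{\bar K}$ is a unit of $\Z_{(p)}$.
\item If $J < K$, then $J \prec K$. If moreover $K$ is long, then $J \prec \bar K$ or $\bar J = \bar K$.
\item The pair $(I,J)$ is tight if and only if $(\bar I, J)$ is tight.
\end{enumerate}}

{\bf Proof : } (1) Since $c(K) = c(\bar K)c(K - \bar K)$, the $m$ lowest digits of each component add without carry in the sum $\bar K + (K - \bar K)$.
Each term of (\ref{legendre}) is therefore additive for this sum.

(2) A string that is not standard can be increased without changing its sum: exchange a coin with a larger one that follows it, or replace $p$ consecutive copies of a light coin by their sum.
Hence $c(K)$ is the largest of the finitely many strings with sum $K$, and
$$
c(J) < c(J)c(K-J) \leq c(K).
$$
Suppose that $K$ is long and that $J \prec \bar K$ fails.
Then $c(J)$ lies between the string $c(K)$ and its prefix $c(\bar K)$, so it begins with that prefix.
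As $|\bar K| = q$, we get $\bar J = \bar K$.

(3) We must see that a forbidden block of $c(J)c(I)$ already occurs in the prefix $c(J)c(\bar I)$.
Such a block meets both $c(J)$ and $c(I)$.
Its part in $c(I)$ is a prefix made of one coin or of fewer than $p$ light coins.
This prefix has weight at most $q$, so it is contained in $c(\bar I)$.

%
%
\section{The formal contraction} \label{secformal}

We now study the algebra that underlies the \v Cech-Alexander complex in local coordinates.
In this section, modules and tensor products are over $\Z_{(p)}$.

\subsection{Notations} Let $A$ be the free associative algebra on symbols $[K]$, one for each letter $K$.
The \emph{words} $w = [K_1] \cdots [K_r]$, $r \geq 0$, form a basis of $A$.
Such a word has \emph{degree} $r$ and \emph{weight} $|w| := \sum |K_a|$.
The formula
\begin{equation} \label{diff}
d[K] = - \sum_{0 < J < K} \mbin KJ [K-J][J]
\end{equation}
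and the graded Leibniz rule define an operator $d$ of degree $1$ that preserves weights.
We have $d^2 = 0$, as one sees at once on the generators $[K]/\lambda(K)$ of $A[1/p]$.

Let $B$ be the two-sided ideal spanned by the words that contain a long letter.
The differential ideal generated by $B$ is $B + dB$, and we put
$$
\omega := A/(B + dB).
$$

\subsection{Definition} A word is \emph{reduced} if all its letters are short and it has no factor $[I][J]$ with $(I,J)$ tight.
A word $u$ is \emph{splittable} if
$$
u = v[K]w \quad \mbox{with $K$ long and $[\bar K]w$ reduced.}
$$
In this case $K$ is the last long letter of $u$, and we put
$$
u^* := v[K - \bar K][\bar K]w.
$$

\bigskip

We denote by $U$ the span of the splittable words.
Since no condition is imposed on $v$, it is a \emph{left ideal} of $A$.

\subsection{Lemma} \label{pairing} \emph{The map $u \mapsto u^*$ is a bijection from the splittable words onto the words that are neither reduced nor splittable.}

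\bigskip

{\bf Proof : } Neither $u$ nor $u^*$ is reduced.
Any word $x$ that is not reduced can be written uniquely as $x = v[I]w$, where $w$ is reduced and $[I]w$ is not.
By definition, $x$ is splittable if and only if $[\bar I]w$ is reduced.
Thus, $x$ is not splittable if and only if $w = [J]w'$ with $(\bar I, J)$ tight.
On the other hand, $x$ has the form $u^*$ if and only if $w = [J]w'$ with $(I,J)$ tight, and then $u$ must be $v[I+J]w'$.
The two conditions agree by lemma \ref{coins} (3).

\subsection{Proposition} \label{basis} \emph{The elements $u$ and $du$, for $u$ splittable, form a basis of $B + dB$.
Together with the reduced words, they form a basis of $A$.}

\bigskip

{\bf Proof : } We order the words of a given degree lexicographically, using $\prec$ and reading from right to left.
Let $u = v[K]w$ be splittable, and consider
$$
du = (dv)[K]w \pm v(d[K])w \pm v[K](dw).
$$
The first term lies in $U$.
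In the third term, a letter $I$ of $w$ is replaced by $[I-J][J]$, where $J \prec I$ by lemma \ref{coins} (2), so all the words that occur are smaller than $u^*$.
The second term involves the words $v[K-J][J]w$ with $0 < J < K$.
By lemma \ref{coins} (2) again, there are three cases.
If $J \prec \bar K$, the word is smaller than $u^*$.
If $J = \bar K$, it is $u^*$, and its coefficient is a unit by lemma \ref{coins} (1).
Otherwise $J$ is long with head $\bar K$, and the word is splittable.
We conclude that
\begin{equation} \label{triangular}
du \equiv \mbox{(unit)} \cdot u^* + \mbox{(a combination of smaller words)} \pmod U.
\end{equation}

Define the \emph{height} of $[K_1] \cdots [K_r]$ to be $\sum_a \lceil |K_a|/q \rceil$.
The words $u$ and $u^*$ have the same height because $|\bar K| = q$, and the words that occur in $du$ have at least this height because $\lceil \cdot \rceil$ is subadditive.
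Let $V$ be the span of the finitely many words of degree $r$, weight $k$ and height at least $b$.
We have just seen that $u^* \in V$ implies $du \in V$.
List the words of $V$ with the splittable ones first and the others in increasing order.
By (\ref{triangular}), replacing each $u^*$ in this list by $du$ is a triangular substitution with units on the diagonal.
In view of lemma \ref{pairing}, $V$ thus has a basis made of its splittable words, its reduced words and the $du$ with $u^* \in V$.

Taking $b = 0$ gives the second assertion.
Now take $b = r+1$.
The words of $V$ are then exactly those of degree $r$ and weight $k$ that contain a long letter, and none of them is reduced.
Hence $B \subset U \oplus dU$.
Since $U \subset B$ and $d^2 = 0$, it follows that $B + dB = U \oplus dU$.

\bigskip

We now add coefficients.
If $M$ is a filtered module, or a filtered sheaf of modules, we put
\begin{equation} \label{fil}
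\Fil^k(M \otimes A) := \bigoplus_w \Fil^{k-|w|}M \otimes w
\end{equation}
and we give $M \otimes \omega$ the quotient filtration.

\subsection{Proposition} \label{contraction} {\itshape Suppose that $M \otimes A$ is a filtered complex for a differential $D$ such that
\begin{equation} \label{leibniz}
D(e \otimes w) = D(e \otimes 1)w + e \otimes dw.
\end{equation}
Then $D$ passes to the quotient $M \otimes \omega$, and the projection $\pi : M \otimes A \to M \otimes \omega$ is a filtered homotopy equivalence.}

\bigskip

{\bf Proof : } Define $h : A \to A$ on the basis of proposition \ref{basis} by $h(du) = u$, and $h = 0$ on splittable and reduced words.
It preserves weights, so it induces a filtered map, still written $h$, on $M \otimes A$.
Because $U$ is a left ideal, (\ref{leibniz}) shows that, for $u$ splittable,
$$
D(e \otimes u) \equiv e \otimes du \pmod{M \otimes U}.
$$
Therefore $\ker \pi$ is the subcomplex $M \otimes U + D(M \otimes U)$, and $Dh + hD$ is the identity on $M \otimes U$.
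Since $Dh + hD$ commutes with $D$, it is the identity on all of $\ker \pi$.
We may thus write
$$
\Id - Dh - hD = \sigma\pi
$$
with $\sigma : M \otimes \omega \to M \otimes A$ a morphism of filtered complexes.
As $h$ takes its values in $\ker \pi$, we also have $\pi\sigma = \Id$.

%
%
\section{The filtered Poincar\'e lemma}

From now on, $(S, \mathfrak a, \mathfrak b)$ is an $m$-PD-scheme on which $p$ is locally nilpotent, and $X$ is a smooth $S$-scheme.
We write $u_X : (X/S)^{(m)}_{\cris} \to X_{Zar}$ for the projection, and $F_T$ for the realization of a sheaf $F$ on an $m$-PD-thickening $T$.

\subsection{Notations} Let $P(r)$ be the $m$-PD-envelope of the diagonal in $X^{r+1}$, with structural sheaf $\mathcal P(r)$, ideal $\mathcal I(r)$ and projections $p_0, \ldots, p_r$ to $X$.
The $P(r)$ form a simplicial object of the crystalline site of level $m$, with faces $d_i$ and degeneracies $s_i$.
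The \emph{normalized \v Cech-Alexander complex} of an $\mathcal O^{(m)}_{X/S}$-module $F$ is the complex of sheaves on $X$ given by
$$
N^r(F) := \bigcap_i \ker s_i^* \subset F_{P(r)}, \qquad D := \sum_i (-1)^i d_i^*.
$$
If $F$ is filtered, then $N^\bullet(F)$ is filtered by the $N^\bullet(\Fil^kF)$.
The cup product, given in degrees $r$ and $s$ by $\alpha \cup \beta = p_{0, \ldots, r}^*(\alpha) \, p_{r, \ldots, r+s}^*(\beta)$, makes $\mathcal N^\bullet := N^\bullet(\mathcal O^{(m)}_{X/S})$ a differential graded algebra and $N^\bullet(F)$ a right differential graded module over it.

\subsection{Remarks} \label{local} We will use the following results of Berthelot (\cite{Berthelot96}, 1.3.6 and 1.5.3; see also the appendix of \cite{Berthelot00} for the filtration).
Assume that $p$ is nilpotent and that $X$ has coordinates $t = (t_1, \ldots, t_n)$.
Consider the $n$-tuples $\tau_a := p_a^*t - p_{a-1}^*t$.
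Then $\mathcal P(r)$, viewed as an $\mathcal O_X$-module through $p_0$, is free on the monomials
$$
\tau_1^{\{K_1\}} \cdots \tau_r^{\{K_r\}}, \qquad K_a \in \N^n,
$$
and $\mathcal I(r)^{\{k\}}$ is spanned by those with $\sum |K_a| \geq k$.
Moreover, $\tau_a^{\{I\}}\tau_a^{\{J\}}$ is an integer multiple of $\tau_a^{\{I+J\}}$, and
\begin{equation} \label{addition}
(\tau_1 + \tau_2)^{\{K\}} = \sum_{0 \leq J \leq K} \mbin KJ \tau_1^{\{K-J\}}\tau_2^{\{J\}}.
\end{equation}

Since $D(\tau_1^{\{K\}}) = \tau_2^{\{K\}} - (\tau_1 + \tau_2)^{\{K\}} + \tau_1^{\{K\}}$, comparing (\ref{addition}) with (\ref{diff}) shows that
$$
[K_1] \cdots [K_r] \mapsto \tau_1^{\{K_1\}} \cdots \tau_r^{\{K_r\}}
$$
is a morphism of differential graded algebras $A \to \Gamma(X, \mathcal N^\bullet)$.

If $E$ is an $m$-crystal, then $p_0$ identifies $E_{P(r)}$ with $E_X \otimes_{\mathcal O_X} \mathcal P(r)$, compatibly with the degeneracies.
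The map $s_{a-1}^*$ kills the monomials with $K_a \neq 0$ and sends the others to a basis.
Hence $N^r(E)$ is the sum of the components for which all the $K_a$ are nonzero:
\begin{equation} \label{words}
N^\bullet(E) = E_X \otimes_{\mathcal O_X} \mathcal N^\bullet = E_X \otimes_{\Z_{(p)}} A.
\end{equation}
The first identification does not depend on the coordinates and holds for any smooth $X$.

\subsection{Definition} Let $\mathcal B$ be the two-sided ideal of $\mathcal N^\bullet$ generated by $\mathcal I(1)^{\{q+1\}} \subset \mathcal N^1$.
The \emph{de Rham complex of level $m$} (\cite{LSQ01}; \cite{LSQ04}, 2.2 and 2.4) is the quotient by the corresponding differential ideal,
$$
\Omega^\bullet_{X/Sm} := \mathcal N^\bullet/(\mathcal B + D\mathcal B).
$$
Its \emph{Hodge filtration} $\Fil_H^\bullet$ is induced by the $\mathcal I(r)^{\{k\}}$.
The \emph{de Rham complex} of an $m$-crystal $E$ is $E_X \otimes_{\mathcal O_X} \Omega^\bullet_{X/Sm}$, with the differential obtained from $e \mapsto p_1^*e - p_0^*e$ by the Leibniz rule.

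\bigskip

By construction, we have a canonical surjective morphism of complexes
$$
\pi_E : N^\bullet(E) \to E_X \otimes \Omega^\bullet_{X/Sm}.
$$
The next result is classical in level $0$ without filtrations (\cite{Berthelot74}, V.1.2.5), and the usual proof applies.

\subsection{Proposition} \label{cech} \emph{For every filtered $\mathcal O^{(m)}_{X/S}$-module $F$, the complexes $Ru_{X*}F$ and $N^\bullet(F)$ are canonically isomorphic in the filtered derived category.}

\bigskip

{\bf Proof : } Let $Y$ be open in $X$.
The ideal of an $m$-PD-thickening is a nil ideal and $Y$ is smooth, so every thickening of an open subset of $Y$ has local retractions to $Y$.
This means that the trivial thickening of $Y$ covers the subobject $u_X^{-1}Y$ of the final sheaf.
By the universal property of envelopes, the nerve of this covering is $P(\bullet)_{|Y}$.
An injective module $G$ has no higher \v Cech cohomology, and it follows that $u_{X*}G \to N^\bullet(G)$ is a quasi-isomorphism.

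Now $Ru_{X*}F = u_{X*}G^\bullet$, where $F \to G^\bullet$ is a filtered resolution such that each $\Fil^kG^\bullet$ is an injective resolution of $\Fil^kF$.
Consider the morphisms
$$
u_{X*}G^\bullet \longrightarrow \Tot N^\bullet(G^\bullet) \longleftarrow N^\bullet(F).
$$
On each $\Fil^k$, the first one is a quasi-isomorphism by what precedes.
So is the second one, because the functor $N^r$ is a direct factor of the exact functor $F \mapsto F_{P(r)}$.

\bigskip

Transversal $m$-crystals are defined in section 4 of \cite{LSQ97}, after Ogus \cite{Ogus94}.
We only need the following part of the definition: $E$ is an $m$-crystal filtered by submodules, and on each thickening $T$, with ideal $\mathcal I$, we have
\begin{equation} \label{transversal}
\mathcal I E_T \cap \Fil^kE_T = \sum_{a > 0} \mathcal I^{\{a\}}\Fil^{k-a}E_T.
\end{equation}

\subsection{Lemma} \label{tensor} \emph{If $E$ is a transversal $m$-crystal, the filtration of $E_{P(r)} = E_X \otimes_{\mathcal O_X} \mathcal P(r)$ is the tensor product filtration.}

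\bigskip

{\bf Proof : } Put $T = P(r)$ and $F^k := \sum_{a \geq 0} \mathcal I^{\{a\}}p_0^*(\Fil^{k-a}E_X)$.
Since $p_0^*$ preserves the filtration, (\ref{transversal}) gives $F^k \subset \Fil^kE_T$.
We prove equality by induction on $k$, the case $k \leq 0$ being clear.
Let $x$ be a local section of $\Fil^kE_T$, and let $e \in \Fil^kE_X$ be its restriction to the diagonal.
Then $x - p_0^*e$ lies in $\mathcal IE_T \cap \Fil^kE_T$.
By (\ref{transversal}) and the induction hypothesis, it lies in $F^k$, and so does $x$.

\subsection{Theorem} \label{main} {\itshape Let $E$ be a transversal $m$-crystal on $X/S$.
Then $\pi_E$ is a morphism of filtered complexes and, locally on $X$, a filtered homotopy equivalence.
It therefore induces a canonical isomorphism
$$
Ru_{X*}E \simeq E_X \otimes \Omega^\bullet_{X/Sm}
$$
in the filtered derived category.}

\bigskip

{\bf Proof : } By proposition \ref{cech}, it is enough to prove the first assertion, and we may work in coordinates as in \ref{local}.

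We first identify $\pi_E$.
The multiplication rule for the $\tau_a^{\{I\}}$ shows that the part of degree $r$ of $\mathcal O_X \otimes B$ is an ideal of the ring $\mathcal P(r)$.
For words $v$, $w$ and functions $f$, $g$, we have $(f \otimes v) \cup (g \otimes w) = p_{\deg v}^*(g) \cdot (f \otimes vw)$.
Hence $\mathcal O_X \otimes B$ is a two-sided ideal of $\mathcal N^\bullet$.
It contains $\mathcal I(1)^{\{q+1\}}$ and is contained in $\mathcal B$, so it equals $\mathcal B$.
For $w \in B$, we have $D(f \otimes w) \equiv f \otimes dw$ modulo $\mathcal B$, whence $\mathcal B + D\mathcal B = \mathcal O_X \otimes (B + dB)$.
Thus
\begin{equation} \label{omega}
\Omega^\bullet_{X/Sm} = \mathcal O_X \otimes_{\Z_{(p)}} \omega
\end{equation}
as filtered graded modules and, under (\ref{words}), $\pi_E$ is the projection $E_X \otimes A \to E_X \otimes \omega$.

By lemma \ref{tensor}, the filtration of $N^\bullet(E)$ is given by (\ref{fil}) with $M = E_X$, and its image under $\pi_E$ is the tensor product filtration of the de Rham complex.
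The Leibniz rule for the cup product gives (\ref{leibniz}).
Proposition \ref{contraction} now applies and finishes the proof.

%
%
\section{Local structure of the de Rham complex}

We keep the notations of the previous section.
In coordinates, $(dt)^K$ denotes the class of $\tau_1^{\{K\}}$ in $\Omega^1_{X/Sm}$.

\subsection{Corollary} \emph{The $\mathcal O_X$-modules $\Omega^r_{X/Sm}$, the steps of their Hodge filtration and its graded pieces are locally free of finite rank.
In coordinates, $\Fil^k_H\Omega^r_{X/Sm}$ has as a basis the forms $(dt)^{K_1} \otimes \cdots \otimes (dt)^{K_r}$ such that $[K_1] \cdots [K_r]$ is reduced of weight at least $k$.}

\bigskip

{\bf Proof : } By proposition \ref{basis}, $\omega$ is graded by weight and has the reduced words as a basis.
There are finitely many of them in each degree, and we apply (\ref{omega}).

\subsection{Examples}

\begin{enumerate}
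\item If $m = 0$, the short letters are the coins $e_i$, and the reduced words are the strictly decreasing sequences of coins.
We recover the usual basis of the exterior algebra.

\item If $n = 1$, a pair $(i,j)$ is tight exactly when $j = q$.
A word $[k_1] \cdots [k_r]$ is reduced when $k_1 \leq q$ and $k_2, \ldots, k_r < q$.
Hence $\Omega^r_{X/Sm}$ has rank $q(q-1)^{r-1}$ for $r \geq 1$.

\item Let $n = 2$, $p = 2$ and $m = 1$, and order the coins decreasingly as $2e_1, 2e_2, e_1, e_2$.
There are five short letters.
A pair $(I,J)$ of them is tight if $J = 2e_1$, or if $J = 2e_2$ and $I \neq 2e_1$.
These nine pairs correspond to the nine multi-indices of weight $3$ or $4$, and $\Omega^2_{X/Sm}$ has rank $16$.
\end{enumerate}

We end with the formal filtered Poincar\'e lemma (\cite{LSQ04}, proposition 2.10), which was the starting point of the original proof.
The \emph{linearized de Rham complex} is $L_X(\Omega^\bullet_{X/Sm}) := \mathcal P(1) \otimes_{\mathcal O_X} \Omega^\bullet_{X/Sm}$, with the tensor product filtration, the tensor product being formed through $p_1$.
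Its differential is induced by that of the shifted cosimplicial ring $\mathcal P(\bullet + 1) = \mathcal P(1) \otimes \mathcal P(\bullet)$, whose cofaces are the $d_{i+1}^*$.
It is a complex of $\mathcal O_X$-modules through $p_0$.

\subsection{Corollary} \emph{For every filtered $\mathcal O_X$-module $\mathcal F$, the map $\mathcal F \to \mathcal F \otimes_{\mathcal O_X} L_X(\Omega^\bullet_{X/Sm})$ is, locally on $X$, a filtered homotopy equivalence.}

\bigskip

{\bf Proof : } We work in coordinates and write $\tau = \tau_1$.
The normalization of $\mathcal P(\bullet + 1)$ is $\mathcal P(1) \otimes A$.
Its differential $D$ is $\mathcal O_X$-linear and satisfies (\ref{leibniz}), and (\ref{addition}) gives
$$
D(\tau^{\{K\}} \otimes 1) = \sum_{0 < J \leq K} \mbin KJ \tau^{\{K-J\}} \otimes [J].
$$
Let $s$ be the $\mathcal O_X$-linear map that sends $1 \otimes [K]w$ to $\tau^{\{K\}} \otimes w$ and kills the other basis elements.
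It is filtered and, by (\ref{diff}), $Ds + sD$ kills $1 \otimes 1$ and fixes all the other basis elements.
Hence the first of the two maps
$$
\mathcal O_X \longrightarrow \mathcal P(1) \otimes A \longrightarrow \mathcal P(1) \otimes \omega = L_X(\Omega^\bullet_{X/Sm})
$$
is a filtered homotopy equivalence, where $\Fil^1\mathcal O_X = 0$.
So is the second one, by proposition \ref{contraction}.
All the maps and homotopies involved are $\mathcal O_X$-linear, so we may tensor them with $\mathcal F$.

\subsection{Remark} Let $E$ be a filtered $\mathcal O^{(m)}_{X/S}$-module that is saturated, meaning that $\mathcal I^{\{a\}}\Fil^kE \subset \Fil^{a+k}E$, and let $T$ be a thickening with a retraction to $X$.
The case $\mathcal F = E_T$ of the last corollary is the realization on $T$ of the crystalline form of the formal Poincar\'e lemma (\cite{LSQ04}, theorem 3.5).

%
%
\end{document}
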